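\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{On the expected oscillation of ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent It is shown that the set of running averages of a square-integrable stationary sequence has expected diameter at most $\sqrt3$ times the standard deviation of a single term. More generally, the sum of $k$ non-overlapping oscillations of the averages, chosen in hindsight, has expectation at most $\sqrt{4k-1}$ standard deviations, and the best alternating sum of $k$ centered averages has expectation at most $\sqrt k$ standard deviations. For every $k$, these constants are optimal in every invertible non-atomic ergodic system. The bounds hold in the generality of the Chacon--Ornstein ratio theorem, the $\sqrt{4k-1}$ bound also in Hilbert space. They give a sharp truncated-variation form of Bourgain's jump inequality. They also imply the same bounds for martingales, where explicit stopping times on Brownian Motion yield equality; the inequalities of Dubins \& Schwarz and of Dubins, Gilat \& Meilijson are the first cases. The proof rests on an energy inequality valid for every positive $L_1$-contraction.
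\end{abstract}

\section{Introduction}

Lester Dubins \& Gideon Schwarz (\cite{DS}, 1988) determine how far a mean-zero martingale can be expected to wander when its last term has standard deviation $\sigma$: the sharp bound is $\sigma$ for its maximum and $\sqrt2\,\sigma$ for its maximal absolute value. Dubins, Gilat \& Meilijson (\cite{DGM}, 2009) add the sharp bounds $\sqrt3\,\sigma$ for the diameter and $\sqrt2\,\sigma$ for the maximal rise or drawdown. Gilat, Meilijson \& Sacerdote (\cite{GMS}, 2018) treat upcrossings, and Peskir (\cite{Pe}, 2025) solves the spider problem with which \cite{DGM} ends.

These results are exact quantitative forms of the martingale convergence theorem. The aim of this article is to obtain such forms of the \emph{pointwise ergodic theorem}, for any number of oscillations. The martingale inequalities will come out as consequences.

Let $x=(x_1,x_2,\dots)$ be a sequence in a real separable Hilbert space $H$. Its \emph{$k$-fold diameter}, known in analysis as its modulus of variation, is
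\begin{equation}\label{Dk}
D_k(x)=\sup\Big\{\sum_{j=1}^k|x_{s_j}-x_{t_j}| \ :\ s_1\le t_1\le s_2\le\dots\le s_k\le t_k\Big\}.
\end{equation}
Thus $D_1$ is the diameter; put $D_0=0$. Given a center $\mu\in H$, which will always be the mean of the process at hand, define $S_k(x)$ by replacing the last summand in (\ref{Dk}) with $|x_{s_k}-\mu|$. For real sequences define also
\begin{equation}\label{Mk}
M_k(x)=\sup\Big\{\sum_{j=1}^k(-1)^{j-1}(x_{n_j}-\mu)\ :\ n_1\le\dots\le n_k\Big\}.
\end{equation}
These functionals are applied to a martingale by reading it \emph{backwards}, so that its last term plays the role of $x_1$. The four quantities of \cite{DS} and \cite{DGM} listed above are then $M_1$, $S_1$, $D_1$ and $M_2$.

Three related quantities are defined through families of non-overlapping pairs $(s_j,t_j)$ as in (\ref{Dk}), now of any finite size. The \emph{jump count} $N_\lambda(x)$ is the supremum of the sizes of the families in which every $|x_{s_j}-x_{t_j}|$ is at least $\lambda$. The \emph{truncated variation} and the \emph{$q$-variation} are
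\[
\TV_c(x)=\sup\sum_j(|x_{s_j}-x_{t_j}|-c)_+ ,\qquad
V_q(x)=\sup\Big(\sum_j|x_{s_j}-x_{t_j}|^q\Big)^{1/q}.
\]

Much is known about the order of magnitude of these quantities. Bishop (\cite{Bi1}, 1966; \cite{Bi2}, 1968) and Ivanov (\cite{Iv}, 1996) bound the number of times real ergodic averages cross a fixed interval; see the survey of Kachurovskii (\cite{Ka}, 1996). Building on the martingale inequalities of L\'epingle (\cite{Le}, 1976) and Pisier \& Xu (\cite{PX}, 1988), Bourgain (\cite{Bo}, 1989) and Jones, Kaufman, Rosenblatt \& Wierdl (\cite{JKRW}, 1998) bound $V_q$ for $q>2$ and establish the jump inequality $\lambda^2E[N_\lambda]\le C\sigma^2$ for Birkhoff averages. Since $D_k\le\int_0^\infty\min(k,N_\lambda)\,d\lambda$, it follows that $E[D_k]$ is at most a constant times $\sqrt k\,\sigma$. Their method compares the averages with a martingale and estimates the error separately, so it does not give best constants. The maximal ergodic lemma does give them for $M_1$ and $S_1$. Beyond these two cases, to our knowledge, they were unknown, even for the diameter.

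The setting here is that of Chacon \& Ornstein (\cite{CO}, 1960). Let $\nu$ be a $\sigma$-finite measure and $T$ a positive linear contraction on $L_1(\nu)$. It acts coordinatewise on $H$-valued functions, with $|Tu|\le T|u|$. Let $p\ge0$ have integral $1$, and let $E$ denote expectation under the probability $p\,d\nu$. For an $H$-valued $f$ with $E|f|^2<\infty$, put $\mu=E[f]$, $\sigma^2=E|f-\mu|^2$ and
\begin{equation}\label{An}
A_n=A_nf=\frac1{G_n}\sum_{i=0}^{n-1}T^i(pf),\qquad G_n=\sum_{i=0}^{n-1}T^ip .
\end{equation}
Since $G_n\ge p$, the sequence $A=(A_n)_{n\ge1}$ is defined a.s., and $A_1=f$. If $p=1$ and $Tf=f\circ\theta$, with $\theta$ preserving the probability $\nu$, the $A_n$ are the Birkhoff averages of $f$, that is, the running averages of a general stationary sequence. Hopf's ratios and the Ces\`aro averages of Markov operators with an invariant probability are other instances. The main result is the following.

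\begin{theorem}\label{main}
For all $T$, $p$ and $f$ as above and every $k\ge1$:

\noindent{\rm(i)} $E[D_k(A)]\le\sqrt{4k-1}\,\sigma$.

\noindent{\rm(ii)} $E[S_k(A)]\le\sqrt{4k-2}\,\sigma$.

\noindent{\rm(iii)} If $f$ is real, $E[M_k(A)]\le\sqrt k\,\sigma$.

\noindent{\rm(iv)} $E[D_K(A)]\le2\sqrt{E[K]}\,\sigma$ for every integrable random integer $K\ge0$, which may depend on the whole sequence $A$.
\end{theorem}

\begin{corollary}\label{jumps}
For all $c,\lambda>0$ and $q>2$,
\[
E[\TV_c(A)]\le\frac{\sigma^2}{c},\qquad
E[N_\lambda(A)]\le\frac{4\sigma^2}{\lambda^2},\qquad
E[V_q(A)^q]\le\Big(\frac{2(q-1)}{q-2}\Big)^{q-1}E|f|^q .
\]
\end{corollary}

In particular $A_n$ converges a.s. The proofs of Theorem \ref{main} and Corollary \ref{jumps} use no maximal inequality and no martingale theory.

To describe the extremal processes, let $B$ be standard Brownian Motion. An \emph{up-run of size $h$}, begun at a stopping time, lasts until $B$ is $h$ below its maximum over the run. A \emph{down-run} is its mirror image. Fix $d>0$ and define three stopping times.
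\begin{itemize}
\item $\cT^D_k$: wait until the diameter of $B$ is $2d$. Then perform $k$ runs of alternating directions, starting with an up-run if $B$ is at its maximum and with a down-run otherwise. The first $k-1$ runs have size $2d$ and the last has size $d$.
\item $\cT^S_k$: the same, except that the initial wait ends when $|B|=d$.
\item $\cT^M_k$: with no initial wait, perform $k$ alternating runs of size $d$, the last being an up-run.
\end{itemize}
The rule $\cT^D_1$ is that of \cite{DGM}.

\begin{theorem}\label{mart}
\mbox{}

\noindent{\rm(i)} The bounds of Theorem \ref{main} hold for every right-continuous $L_2$-bounded martingale in $H$ whose last term has mean $\mu$ and standard deviation $\sigma$.

\noindent{\rm(ii)} For all $k$ and $d$, Brownian Motion stopped at $\cT^D_k$, $\cT^S_k$ and $\cT^M_k$ attains the respective bounds $\sqrt{4k-1}\,\sigma$, $\sqrt{4k-2}\,\sigma$ and $\sqrt k\,\sigma$.
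\end{theorem}

\begin{corollary}\label{sharp}
Let $\theta$ be an invertible ergodic measure-preserving transformation of a non-atomic standard probability space. For each $k$, the constants in Theorem \ref{main} {\rm(i)--(iii)} are best possible for the Birkhoff averages of real functions under $\theta$. So is the constant $1$ in $E[\TV_c(A)]\le\sigma^2/c$.
\end{corollary}

\noindent{\bf Remark}. The method is to linearize the supremum and square the adjoint, a device that goes back to Kolmogorov, Seliverstov and Plessner. Langowski, Mirek, Wright \& Wr\'obel (\cite{LMWW}, 2026) use duality to prove maximal ergodic inequalities, and to prove jump and variation inequalities, without martingales, for monotone sequences of positive self-adjoint operators. The averages (\ref{An}) do not in general form such a sequence. What serves instead is Proposition \ref{energy} below, an ergodic counterpart of the energy formula for increasing processes in martingale theory.

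\medskip

\noindent{\bf Comment on the role of Brownian Motion}. In \cite{DGM} the general martingale is reduced to $B$ by the embedding of Monroe (\cite{Mo}, 1972). Since the constants agree, one might suspect that ergodic averages, read backwards, can also be found along a Brownian path. This is false even if arbitrary random times are allowed. If $f=\pm1$ and $f\circ\theta=-f$, then on $\{f=1\}$ the averages are $x=(1,0,\frac13,0,\frac15,0,\dots)$. By symmetry and the strong Markov property, the time $B$ needs to visit $x_{2n},x_{2n-1},\dots,x_1$ in this order is distributed as its first passage time to the level $\sum_{i<2n}|x_i-x_{i+1}|$, and this level tends to infinity. So a.s.\ there are no finite times $t_1\ge t_2\ge\cdots$ with $B(t_n)=x_n$ for all $n$. Brownian Motion is thus extremal for a class of processes that cannot all be embedded in it.

\section{Duality and energy - Proofs}

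\subsection{Proof of Theorem \ref{mart} and its corollary}

Theorem \ref{main} is assumed in this subsection and proved independently in the next. The link between the two theorems is the following lemma, whose idea is due to Neveu (\cite{Ne}, 1965).

\begin{lemma}\label{neveu}
Let $X_0,\dots,X_N$ be a martingale, $N\ge1$, and let $L\ge2$ be an integer. There are a convex combination $T$ of conditional expectations and integers $n_0>\dots>n_N=1$ such that, with $p=1$ and $f=X_N$,
\[
|A_{n_j}-X_j|\le\frac1L\sum_{i=1}^N|X_i-X_{i-1}|,\qquad 0\le j\le N .
\]
\end{lemma}

\noindent{\bf Proof}. Let $E_j$ be conditional expectation given $X_0,\dots,X_j$. Put $\lambda_0=1$, $\lambda_i=1-L^{-2(N-i)}$ for $1\le i\le N$, and $T=\sum_{j<N}(\lambda_j-\lambda_{j+1})E_j$. Then $T1=1$, $TX_0=X_0$ and $T(X_i-X_{i-1})=\lambda_i(X_i-X_{i-1})$. Therefore
\[
A_n=X_0+\sum_{i=1}^N\alpha_n(\lambda_i)(X_i-X_{i-1}),\qquad
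\alpha_n(\lambda)=\frac{1+\lambda+\dots+\lambda^{n-1}}n\in[0,1].
\]
For $j<N$ take $n_j=L^{2(N-j)-1}$. Then $n_j(1-\lambda_i)$ is at most $1/L$ if $i\le j$ and at least $L$ if $i>j$. The claim follows from $1-n(1-\lambda)\le\alpha_n(\lambda)\le1/(n(1-\lambda))$. \hfill$\Box$

\medskip

The Brownian facts needed are known.

\begin{lemma}\label{brown}
{\rm(See \cite{DS} and \cite{DGM}, Lemmas 1 and 2.)}

\noindent{\rm(i)} A run of size $h$ has expected duration $h^2$. Its \emph{advance}, the distance from its starting level to its maximum (minimum, for a down-run), has expectation $h$.

\noindent{\rm(ii)} The expected time for $|B|$ to reach $h$ is $h^2$. The expected time for the diameter of $B$ to reach $h$ is $h^2/2$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{mart}}. For a martingale with finitely many terms, apply Theorem \ref{main} to the operator of Lemma \ref{neveu} and let $L\to\infty$. Claim (i) follows by right-continuity and monotone convergence over finite sets of times.

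For (ii), recall that $B$ stopped at an integrable time $\tau$ has $\mu=0$ and $\sigma^2=E[\tau]$. By Lemma \ref{brown},
\[
E[\cT^D_k]=2d^2+(k-1)(2d)^2+d^2=(4k-1)d^2 .
\]
Mark $k+1$ points of the path: the extreme of the initial wait opposite to the one at which that wait ends, and then the maximum of each up-run and the minimum of each down-run. Every run starts at distance $2d$ from the preceding mark and advances away from it. The sum of the $k$ distances between successive marks therefore has expectation
\[
k\cdot2d+(k-1)\cdot2d+d=(4k-1)d=\sqrt{4k-1}\,\sigma .
\]
This sum is at most $D_k$, so by (i) equality holds.

For $\cT^S_k$ take the starting point as the first mark. The expected duration decreases by $d^2$ and the expected sum by $d$, giving $(4k-2)d^2$ and $(4k-2)d$. Finally, $E[\cT^M_k]=kd^2$. Each of its runs starts at a level of mean zero, so the maxima of the up-runs minus the minima of the down-runs have expected total $kd=\sqrt k\,\sigma$. \hfill$\Box$

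\medskip

\noindent{\bf Proof of Corollary \ref{sharp}}. Let $F$ be one of $D_k,S_k,M_k$, let $C$ be its constant, and let $0<\epsilon<1$. Sampling the extremal stopped Brownian Motion gives a real martingale $X_0,\dots,X_N$ with $\mu=0$, $\sigma=1$ and $E[F(X)]>C-\epsilon$. Realize it as the coordinate process on $\mathbb R^{N+1}$. The operator $T$ of Lemma \ref{neveu} is then a transition kernel preserving the law of $X$, and for large $L$ and $n=n_0$ we have $E[F(A_1,\dots,A_n)]>C-\epsilon$.

Let $W_0,W_1,\dots$ be the stationary Markov chain with kernel $T$, and let $\xi_i$ be the last coordinate of $W_i$. The sequence $\xi$ is stationary with mean $0$ and variance $1$, and its running averages $\bar\xi_m$ satisfy $E[\bar\xi_m\mid W_0]=A_m(W_0)$. Since $F$ is convex, $E[F(\bar\xi_1,\dots,\bar\xi_n)]>C-\epsilon$.

It remains to copy $\xi$ into the given system. For $h>n/\epsilon$, Rokhlin's lemma provides a set $R$ such that $R,\theta R,\dots,\theta^{h-1}R$ are disjoint and have total probability above $1-\epsilon$. As $R$ is non-atomic, we can define $f$ on this tower so that $(f,f\circ\theta,\dots,f\circ\theta^{h-1})$, conditioned on $R$, is distributed as $(\xi_0,\dots,\xi_{h-1})$. Put $f=0$ elsewhere. Then $E[f]=0$ and $E[f^2]\le1$. On each of the first $h-n$ levels, the first $n$ averages of $f$ are distributed as those of $\xi$. Moreover $F(A)\ge0$ a.s., because $A_m\to0$. Hence $E[F(A)]\ge(1-\epsilon)^2(C-\epsilon)$, which proves the first assertion.

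For the second, use $\TV_c\ge D_k-ck$ with $\sigma=1$ and $c=1/\sqrt k$. The supremum of $c\,E[\TV_c(A)]/\sigma^2$ is then at least $\sqrt{4-1/k}-1$, which tends to $1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main} and its corollary}

Since $A_n(f-\mu)=A_nf-\mu$, assume $\mu=0$. By monotone convergence it suffices to treat $A_1,\dots,A_N$ for a fixed $N$. Orthogonal projections of $H$ commute with $A_n$ and do not increase $\sigma$, so for the same reason $H$ may be taken finite-dimensional. Integrals are with respect to $\nu$. Quotients by $G_n$ are needed only on $\{p>0\}$, and any product with the factor $p$ is read as $0$ on $\{p=0\}$.

The adjoint $T^*$ is a positive operator on $L_\infty(\nu)$ with $T^*1\le1$. Hence $2\ip{a}{T^*u}\le|a|^2+T^*|u|^2$ for every constant vector $a$ and bounded $u$. Letting $a$ range over a countable dense set gives
\begin{equation}\label{jensen}
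|T^*u|^2\le T^*|u|^2 .
\end{equation}

Call a sequence $\Phi=(\Phi_1,\dots,\Phi_N)$ of bounded measurable functions, real or $H$-valued, a \emph{strategy}. No adaptedness of any kind is required. Think of $\Phi_n$ as a position, and of $\phi_n=\Phi_n-\Phi_{n-1}$, with $\Phi_0=0$, as a trade. Define
\begin{equation}\label{g}
\gamma_i=\sum_{n=i+1}^N\frac{p}{G_n}\,\phi_n\quad(0\le i<N),\qquad
g_\Phi=\sum_{i=0}^{N-1}T^{*i}\gamma_i .
\end{equation}
These functions are bounded, because $p\le G_n$. For $1\le r,n\le N$ define also
\begin{equation}\label{Pi}
\bar\Phi_r=\sum_{m=1}^N\frac{G_{m\wedge r}}{G_m}\,\phi_m,\qquad
\Pi_n\Phi=\frac1{G_n}\Big(\frac12\,p\bar\Phi_n+\sum_{s=1}^{n-1}T^s(p\bar\Phi_{n-s})\Big).
\end{equation}

Lemma \ref{dual} below shows that the expected gain of a strategy is at most $\sigma$ times the standard deviation of $g_\Phi$. Proposition \ref{energy} bounds $E|g_\Phi|^2$ by pairing each trade $\phi_n$ with $\Pi_n\Phi$. By Lemma \ref{average}, $\Pi_n\Phi$ is an average of \emph{positions}, so it stays bounded however many trades are made. This is why $E|g_\Phi|^2$ grows only linearly in the number of trades.

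\begin{lemma}\label{dual}
For every strategy, $E[g_\Phi]=E[\Phi_N]$. If the strategy is $H$-valued,
\[
E\sum_{n=1}^N\ip{\phi_n}{A_n}\le\sigma\sqrt{E|g_\Phi|^2-|E[\Phi_N]|^2}.
\]
\end{lemma}

\noindent{\bf Proof}. For any $v$ with values in the same space as $\Phi$ and $E|v|<\infty$,
\[
E\sum_n\ip{\phi_n}{A_nv}=\sum_i\int\ip{\gamma_i}{T^i(pv)}=E\ip{g_\Phi}{v}.
\]
For constant $v$ we have $A_nv=v$, which gives the first claim. For $v=f$, which has mean zero, the right side equals $E\ip{g_\Phi-E[g_\Phi]}{f}$, and the Cauchy--Schwarz inequality gives the second. \hfill$\Box$

\begin{lemma}\label{average}
Each $\Pi_n$ is linear and maps nonnegative strategies to nonnegative functions. Moreover $|\Pi_n\Phi|\le\Pi_n|\Phi|$, where $|\Phi|=(|\Phi_1|,\dots,|\Phi_N|)$, and $\Pi_n(1,\dots,1)\le1$.
\end{lemma}

\noindent{\bf Proof}. Fix $r$ and put $w_m=G_{m\wedge r}/G_m$ for $m\le N$, and $w_{N+1}=0$. Since $G_m$ is nondecreasing in $m$, we have $1=w_1\ge w_2\ge\dots\ge w_{N+1}$. Summation by parts gives
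\[
\bar\Phi_r=\sum_{m=1}^N(w_m-w_{m+1})\Phi_m ,
\]
a convex combination of $\Phi_1,\dots,\Phi_N$ whose weights do not depend on $\Phi$. All claims now follow from (\ref{Pi}), the positivity of $T$, and $\sum_{s<n}T^sp=G_n$. \hfill$\Box$

\begin{proposition}[Energy inequality]\label{energy}
For every strategy $\Phi$,
\[
E|g_\Phi|^2\le2\,E\sum_{n=1}^N\ip{\phi_n}{\Pi_n\Phi}.
\]
\end{proposition}

\noindent{\bf Proof}. Put $u_N=0$ and $u_i=\gamma_i+T^*u_{i+1}$ for $i<N$. Then $u_i=\sum_{s=0}^{N-1-i}T^{*s}\gamma_{i+s}$ and $u_0=g_\Phi$. Write $c_0=1$ and $c_s=2$ for $s\ge1$. By (\ref{jensen}),
\[
|u_i|^2=|T^*u_{i+1}|^2+|\gamma_i|^2+2\ip{\gamma_i}{T^*u_{i+1}}
\le T^*|u_{i+1}|^2+\sum_{s=0}^{N-1-i}c_s\ip{\gamma_i}{T^{*s}\gamma_{i+s}} .
\]
Multiply by $T^ip$, integrate, and sum over $0\le i<N$. Since
$\int(T^*|u_{i+1}|^2)\,T^ip=\int|u_{i+1}|^2\,T^{i+1}p$, the terms containing the $|u_i|^2$ telescope, leaving
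\begin{equation}\label{tele}
E|g_\Phi|^2\le\sum_{i,s\ge0,\ i+s<N}c_s\int\ip{T^s(\gamma_i\,T^ip)}{\gamma_{i+s}} .
\end{equation}
Expand $\gamma_{i+s}$ by (\ref{g}) and collect the terms containing $\phi_n$. The right side of (\ref{tele}) becomes
\begin{equation}\label{collect}
\sum_{n=1}^N\int\frac p{G_n}\Big\langle\phi_n\,,\ \sum_{s=0}^{n-1}c_s\,T^s\Big(\sum_{i<n-s}\gamma_i\,T^ip\Big)\Big\rangle .
\end{equation}
Again by (\ref{g}), for $1\le r\le N$,
\[
\sum_{i<r}\gamma_i\,T^ip=\sum_{m=1}^N\frac p{G_m}\,\phi_m\sum_{i<m\wedge r}T^ip=p\bar\Phi_r .
\]
The sum over $s$ in (\ref{collect}) is therefore $2G_n\Pi_n\Phi$, as required. \hfill$\Box$

\medskip

\noindent{\bf Concluding the proof of Theorem \ref{main}}. Begin with (iv). As there are only $N$ terms, $K$ may be replaced by $K\wedge N$. Choose measurably indices $s_1\le t_1\le\dots\le s_K\le t_K\le N$ attaining $D_K$. Let $e_j$ be the unit vector in the direction of $A_{s_j}-A_{t_j}$, or $0$ if this difference vanishes. The strategy
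\begin{equation}\label{strategy}
\Phi_n=\sum_{j=1}^Ke_j\,1\{s_j\le n<t_j\}
\end{equation}
has $|\Phi_n|\le1$ and trades $\phi_n=\sum_je_j(1\{n=s_j\}-1\{n=t_j\})$, so $\sum_n\ip{\phi_n}{A_n}=D_K$. By Proposition \ref{energy},
\begin{equation}\label{count}
E|g_\Phi|^2\le2\,E\sum_{j=1}^K\big(|\Pi_{s_j}\Phi|+|\Pi_{t_j}\Phi|\big),
\end{equation}
where $\Pi_t\Phi$, for a random index $t$, means $\sum_n1\{t=n\}\Pi_n\Phi$. By Lemma \ref{average} each of the $2K$ terms is at most $1$. So $E|g_\Phi|^2\le4E[K]$, and Lemma \ref{dual} gives (iv).

For (i), use (\ref{strategy}) with $K=k$. The improvement from $4k$ to $4k-1$ comes from the last trade. Consider the real strategy $\Gamma_n=1\{n\ge t_k\}$, whose only trade is $+1$ at $t_k$. Since $\Gamma_N=1$, Lemma \ref{dual} and Proposition \ref{energy} yield
\begin{equation}\label{half}
1=(E[g_\Gamma])^2\le E[g_\Gamma^2]\le2\,E[\Pi_{t_k}\Gamma].
\end{equation}
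On the other hand $|\Phi_m|+\Gamma_m\le1$ for all $m$, so by Lemma \ref{average}, $|\Pi_n\Phi|\le1-\Pi_n\Gamma$ for all $n$. Together with (\ref{half}) this gives $E|\Pi_{t_k}\Phi|\le\frac12$. Bounding the other $2k-1$ terms of (\ref{count}) by $1$, we get $E|g_\Phi|^2\le4k-1$, and Lemma \ref{dual} gives (i).

For (ii), choose indices attaining $S_k$ and use (\ref{strategy}) with $K=k$, $t_k=\infty$ and $e_k$ the direction of $A_{s_k}$. There is now no trade at $t_k$, so (\ref{count}) holds without its last term, and $E|g_\Phi|^2\le4k-2$.

For (iii), choose $n_1\le\dots\le n_k$ attaining $M_k$ and put $\Phi_n=\sum_j(-1)^{j-1}1\{n_j\le n\}$. Then $\sum_n\phi_nA_n=M_k$. The positions are $0$ or $1$, so $0\le\Pi_n\Phi\le1$, and
\[
E[g_\Phi^2]\le2\,E\sum_{j=1}^k(-1)^{j-1}\Pi_{n_j}\Phi\le2\lceil k/2\rceil .
\]
The final position $\Phi_N$ is $1$ for odd $k$ and $0$ for even $k$. In both cases $E[g_\Phi^2]-(E[\Phi_N])^2\le k$, and Lemma \ref{dual} gives (iii). \hfill$\Box$

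\medskip

\noindent{\bf Proof of Corollary \ref{jumps}}. For the first two bounds it again suffices to treat $A_1,\dots,A_N$. Then $\TV_c=D_K-cK$ for some random $K\le N$, so by Theorem \ref{main} (iv),
\[
E[\TV_c]\le2\sigma\sqrt{E[K]}-c\,E[K]\le\sigma^2/c .
\]
Taking $K=N_\lambda$ instead gives $\lambda E[N_\lambda]\le2\sigma\sqrt{E[N_\lambda]}$, which is the second bound.

For the third, $f$ is not assumed centered. Let $a=(q-2)/(q-1)$. Given $c>0$, put $r=ac/2$ and $f_r=(1-r/|f|)_+f$. Since $|f-f_r|\le r$, also $|A_nf-A_nf_r|\le r$ for all $n$. The first bound, applied to $f_r$, therefore gives
\[
E[\TV_c(Af)]\le E[\TV_{c-2r}(Af_r)]\le\frac{E[(|f|-ac/2)_+^2]}{(1-a)c}.
\]
For $y\ge0$ we have $y^q=q(q-1)\int_0^\infty(y-c)_+c^{q-2}dc$, whence $V_q^q\le q(q-1)\int_0^\infty\TV_c\,c^{q-2}dc$. Consequently
\[
E[V_q^q]\le\frac{q(q-1)}{1-a}\,E\int_0^\infty(|f|-ac/2)_+^2\,c^{q-3}dc
=\frac{2^{q-1}\,E|f|^q}{(q-2)(1-a)a^{q-2}} .
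\]
Substituting the value of $a$ gives the stated constant. \hfill$\Box$

\section{An open problem: the jump count}

Of the three constants in Corollary \ref{jumps}, only the first is claimed to be sharp. Let $C_*$ be the least constant for which $\lambda^2E[N_\lambda(A)]\le C_*\sigma^2$ holds in the setting of Theorem \ref{main}. Brownian Motion stopped when its diameter reaches $h>\lambda$ has variance $h^2/2$ and makes a jump larger than $\lambda$. So Lemma \ref{neveu} and Corollary \ref{jumps} give $2\le C_*\le4$.

For real martingales the constant is $2$. Indeed, let $M$ and $m$ be the running extremes of $B$, both reset to the current position whenever $M-m$ reaches $\lambda$. The number $J(t)$ of resets up to time $t$ is the jump count of the path on $[0,t]$, and $\lambda^2J+(M-B)^2+(B-m)^2-2t$ is a martingale. The bound follows by optional stopping and the embedding of \cite{Mo}. This argument restarts the process after each jump, and we know of no way to do that for ergodic averages. It remains open whether $C_*=2$, or whether the jump count distinguishes ergodic averages from martingales.

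\begin{thebibliography}{99}

\bibitem{Bi1} Bishop, E. (1966). An upcrossing inequality with applications. {\em Michigan Math. J.} {\bf 13}, 1--13.

\bibitem{Bi2} Bishop, E. (1968). A constructive ergodic theorem. {\em J. Math. Mech.} {\bf 17}, 631--639.

\bibitem{Bo} Bourgain, J. (1989). Pointwise ergodic theorems for arithmetic sets. {\em Publ. Math. IH\'ES} {\bf 69}, 5--45.

\bibitem{CO} Chacon, R. V. \& Ornstein, D. S. (1960). A general ergodic theorem. {\em Illinois J. Math.} {\bf 4}, 153--160.

\bibitem{DGM} Dubins, L. E., Gilat, D. \& Meilijson, I. (2009). On the expected diameter of an $L_2$-bounded martingale. {\em Ann. Probab.} {\bf 37}, 393--402.

\bibitem{DS} Dubins, L. E. \& Schwarz, G. (1988). A sharp inequality for sub-martingales and stopping-times. {\em Ast\'erisque} {\bf 157--158}, 129--145.

\bibitem{GMS} Gilat, D., Meilijson, I. \& Sacerdote, L. (2018). A sharp bound on the expected number of upcrossings of an $L_2$-bounded martingale. {\em Stochastic Process. Appl.} {\bf 128}, 1849--1856.

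\bibitem{Iv} Ivanov, V. V. (1996). Oscillations of averages in the ergodic theorem. {\em Dokl. Akad. Nauk} {\bf 347}, 736--738.

\bibitem{JKRW} Jones, R. L., Kaufman, R., Rosenblatt, J. M. \& Wierdl, M. (1998). Oscillation in ergodic theory. {\em Ergodic Theory Dynam. Systems} {\bf 18}, 889--935.

\bibitem{Ka} Kachurovskii, A. G. (1996). The rate of convergence in ergodic theorems. {\em Russian Math. Surveys} {\bf 51}, 653--703.

\bibitem{LMWW} Langowski, B., Mirek, M., Wright, J. \& Wr\'obel, B. (2026). Duality in harmonic analysis and beyond. arXiv:2610.29803.

\bibitem{Le} L\'epingle, D. (1976). La variation d'ordre $p$ des semi-martingales. {\em Z. Wahrsch. Verw. Gebiete} {\bf 36}, 295--316.

\bibitem{Mo} Monroe, I. (1972). On embedding right continuous martingales in Brownian motion. {\em Ann. Math. Statist.} {\bf 43}, 1293--1311.

\bibitem{Ne} Neveu, J. (1965). Relations entre la th\'eorie des martingales et la th\'eorie ergodique. {\em Ann. Inst. Fourier} {\bf 15}, 31--42.

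\bibitem{Pe} Peskir, G. (2025). The Dubins constants for Walsh's spider process. Research Report No. 1, Probab. Statist. Group Manchester.

\bibitem{PX} Pisier, G. \& Xu, Q. (1988). The strong $p$-variation of martingales and orthogonal series. {\em Probab. Theory Related Fields} {\bf 77}, 497--514.

\end{thebibliography}

\end{document}
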